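\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\low}{\mathit{low}}
\newcommand{\high}{\mathit{high}}
\newcommand{\elev}{\mathit{elev}}
\newcommand{\emphi}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{A Short Hardness Proof for Flow on Imprecise Terrains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Driemel, Haverkort, L\"offler and Silveira that it is NP-hard to decide whether water can flow from one point to another across the surface of an imprecise terrain. We give a short reduction from \textsc{Partition} with explicit coordinates. The water runs almost straight down an inclined plane, and each input number is represented by one imprecise vertex and three pits. The same gadgets also give strong NP-hardness. For the network model, we add a direct correctness proof of their $O(n\log n)$ time watershed algorithm.
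\end{abstract}

\begin{center}
\textit{You could not step twice into the same river.}

\medskip
{\small Heraclitus, as reported in Plato's \textit{Cratylus}.}
\end{center}

\section{Introduction}

The course that water takes on a terrain depends on elevations, and measured elevations are never exact. One way to account for this is to give each vertex of a triangulation an interval of possible elevations. Gray and Evans~\cite{ge} introduced this model for shortest paths. It has since been used to study local extrema~\cite{gkls}, measures of realism~\cite{ls} and watchtowers~\cite{mz}.

Driemel et al.~\cite{dhls} asked whether the elevations can be chosen so that water from a point $s$ reaches a point $t$. They proved that this is NP-hard when water follows the steepest descent across the triangles, and gave an efficient algorithm for the case that it is confined to the edges. Their hardness proof, the only one we know of, is a reduction from 3-SAT. It uses a grid of switches, each controlled by two imprecise vertices and serving four incoming and twelve outgoing channels. The channels split, merge and spiral around a mountain, and the switch is analysed in five cases.

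We keep two of their ideas: an imprecise vertex steers water by tilting a triangle, and water that goes the wrong way ends in a local minimum. The arithmetic of our reduction also has a precedent. Kostitsyna et al.~\cite[Section~3.1]{klps} reduce \textsc{Partition} to minimum-link paths by reflecting a position in one of two slits at each stage, and storing choices in the position of a path goes back to Canny and Reif~\cite{cr}. A straight link performs such a reflection by itself, because it keeps its direction through the slit. Water retains no direction. Our contribution is to let one imprecise vertex remember it, by making the water cross the triangles around that vertex twice.

\paragraph{Results}
In Section~\ref{sec:surface} we prove the hardness theorem \cite[Theorem~1]{dhls}. The proof needs no channels, no grid, no spiral and no case analysis of gadget states. The only result it cites is the NP-hardness of \textsc{Partition}~\cite{karp}. Two complements follow, neither of which is needed for that proof. Section~\ref{sec:network} gives a short proof of the contrasting algorithmic result \cite[Theorem~2]{dhls}. Since a reduction from \textsc{Partition} uses numbers with many bits, Appendix~\ref{sec:strong} shows that our gadgets also give hardness for polynomially bounded integer coordinates.

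\section{Preliminaries}

\subsection{Definitions and notation}

An \emphi{imprecise terrain} is a geometric graph in the $(x,y)$-plane with an interval $[\low(v),\high(v)]$ for each vertex $v$. All input numbers are rational. A \emphi{realization} $R$ picks an elevation $\elev_R(v)$ from each interval. We call the positive $y$-direction north and the positive $x$-direction east. Distances are measured in the $(x,y)$-plane.

\subsection{Two models of water flow}

In the \emphi{surface model} the graph is a triangulation, and elevations are interpolated linearly on each triangle. Water moves in the direction of steepest descent for as long as a descending direction exists. It will not matter how ties are resolved.

In the \emphi{network model} the slope of an edge $(p,q)$ is $\sigma_R(p,q)=(\elev_R(p)-\elev_R(q))/|pq|$. Water at $p$ moves to every neighbor $q$ for which this slope is non-negative and maximal.

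\section{NP-hardness in the surface model}
\label{sec:surface}

An instance of \textsc{Partition} consists of positive integers $a_1,\dots,a_n$, and asks for signs such that $\pm a_1\pm\dots\pm a_n=0$. We describe the gadgets, compute their effect on the water, and then assemble the reduction.

\subsection{Overview of the construction}

We start from the \emphi{ground plane} $z=-y$, on which water runs due north. For each $a_i$ we add a very low pyramid with an imprecise apex and a dart-shaped base; see Figure~\ref{fig:gadget}. The water crosses both legs of the dart, and each leg moves it sideways by almost the same amount $b$, which the realization is free to choose. Between the legs, a row of pits leaves open only two slits, at $\pm a_i$ in suitable units. Water that arrives at position $X$ therefore survives only if $X+b\approx\pm a_i$, and it then leaves at
\[
X+2b\;\approx\;\pm2a_i-X.
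\]
After $n$ darts its position is twice a signed sum of the $a_i$. We put $t$ at position zero.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.8]
\filldraw[fill=black!10] (-1,-3)--(3,0)--(-1,3)--(1,0)--cycle;
\draw (-1,-3)--(2,0)--(-1,3);
\draw (1,0)--(3,0);
\node[circle,fill,inner sep=1.5pt] at (2,0) {};
\draw[dotted] (2,0)--(2.9,1.2) node[right] {apex};
\fill (-0.7,-0.25) rectangle (-0.27,0.25);
\fill (-0.13,-0.25) rectangle (0.13,0.25);
\fill (0.27,-0.25) rectangle (0.7,0.25);
\node[left] at (-0.75,0) {pits};
\node[left] at (-1,-3) {tip};
\node[left] at (-1,3) {tip};
\draw[blue,thick,->] (-0.6,-3.4)--(-0.6,-2.7)--(-0.2,-1.8)--(-0.2,1.8)--(0.2,2.1)--(0.2,3.4);
\end{tikzpicture}
\caption{The gadget for one number, seen from above. The pits and the deflections are exaggerated.}
\label{fig:gadget}
\end{figure}

\subsection{Details of the construction}

Our terrains consist of pairwise disjoint pits and darts, defined below, inside a bounding rectangle. The rest of the rectangle is triangulated arbitrarily, with one extra vertex $s=(0,0)$, which lies south of all pits and darts. Every vertex other than the center of a pit or the apex of a dart is fixed on the ground plane.

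\paragraph{Pits}
A \emphi{pit} is a closed rectangle with sides of length at most $\frac12$. Its center is joined to its four corners and is fixed $2$ units below the ground plane.

\begin{lemma}\label{lem:pit}
Water that touches a pit stays in it and reaches its center.
\end{lemma}
\begin{proof}
Every segment from the rim to the center has length less than $\frac12$, so the surface descends along it with slope more than $4-1=3$. Just outside the pit the slope is $1$. Hence the steepest descent never leads out of the pit, and the water keeps descending with slope more than $3$ until it is at the center.
\end{proof}

\paragraph{Darts}
A \emphi{dart} of size $L\geq3$ at $y=c$ has two \emphi{tips} $(-1,c\pm L)$, an inner corner $(L-2,c)$, an \emphi{apex} $(L-1,c)$ and an outer corner $(L,c)$. Each tip forms an inner triangle with the apex and the inner corner, and an outer triangle with the apex and the outer corner. These two triangles make up a \emphi{leg}. If the apex is at signed height $\alpha$ above the ground plane, we define the \emphi{shift} of both legs as
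\[
\beta=\frac{\alpha}{L+1}-\frac{\alpha}{L-1}.
\]
Note that $|\beta|\leq|\alpha|/4$. The reduction in this section uses only $L=3$, where $\beta=-\alpha/4$.

\begin{lemma}\label{lem:drift}
Suppose there are $N$ legs, with shifts $\beta_1,\dots,\beta_N$ in their order along the $y$-axis, and that every apex has $|\alpha|\leq\gamma$, where $0<\gamma\leq1/(100N)$. Until it touches a pit, water from $s$ stays in the strip $|x|\leq1/100$, crosses the legs in order, and runs due north outside them. After $k$ legs, its $x$-coordinate differs from $\beta_1+\dots+\beta_k$ by less than $6N^2\gamma^2$.
\end{lemma}
\begin{proof}
Consider a triangle of a leg, and translate the coordinates to $(u,w)$ with the tip as origin, so that $u=x+1$. For $0<u<2$ the triangle is the wedge between two lines $w=\mu u$ and $w=\mu'u$, with $\mu<\mu'$. Both $|\mu|$ and $|\mu'|$ belong to $\{\frac L{L+1},1,\frac L{L-1}\}\subset[\frac34,\frac32]$. Write the height of the triangle above the ground plane as $pu+qw$. Its third edge is parallel to the $x$-axis and has length $1$, so
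\[
(p,\ \mu'-\mu)=\Bigl(\alpha,\ \frac1{L-1}\Bigr)\text{ on the inner triangle,}\qquad
\Bigl(-\alpha,\ \frac1{L+1}\Bigr)\text{ on the outer one.}
\]
The height vanishes on one of the two lines, so $|q|\leq\frac43|\alpha|$.

Water on the triangle moves in direction $(-p,1-q)$. The numbers $1-q+p\mu$ and $1-q+p\mu'$ are within $3|\alpha|$ of $1$. In particular they are positive, which says that this direction crosses both lines from their southern to their northern side. So does the direction $(0,1)$ on the ground plane, and thus the water passes directly from each face into the next. On the triangle it keeps $(1-q)u+pw$ constant, so the crossing multiplies $u$ by
\[
\frac{1-q+p\mu}{1-q+p\mu'}=1-\frac{p(\mu'-\mu)}{1-q+p\mu'}=1-p(\mu'-\mu)+e,\qquad|e|\leq2\alpha^2.
\]
The two triangles of a leg, in either order, therefore multiply $x+1$ by $1+\beta+E$, where $|E|\leq5\alpha^2$.

By these formulas, water that enters a leg with $|x|\leq1/100$ stays within $\gamma$ of that $x$-coordinate while it crosses the leg. By induction, $|x|\leq N\gamma\leq1/100$ throughout. Each leg adds $\beta+\beta x+E(x+1)$ to $x$, and $|\beta x+E(x+1)|\leq N\gamma^2/4+5.05\gamma^2<6N\gamma^2$. Summing over the legs proves the lemma.
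\end{proof}

\paragraph{Gates}
Let $\eps>0$ and $0<\delta\leq\frac13$, and let $S$ be a set of integers of absolute value at most $1/(8\eps)-1$. To build a \emphi{gate} for $S$ at $y=c$, take the square $[-\frac14,\frac14]\times[c-\frac14,c+\frac14]$, remove the open \emphi{slit} $|x-\eps g|<\eps\delta$ for each $g\in S$, and make each remaining rectangle a pit. Water that runs north into the square passes if it is in a slit, and is otherwise trapped by Lemma~\ref{lem:pit}.

\paragraph{Global layout}
Put
\[
A=a_1+\dots+a_n,\qquad\delta=\frac1{3n},\qquad\eps=\frac1{5000\,n^3A^2}.
\]
For $i=1,\dots,n$, place at $y=7i$ a dart of size $3$ with $\alpha\in[-8\eps A,8\eps A]$, and a gate for $\{-a_i,a_i\}$. The gate lies between the two legs and is disjoint from them, since the dart has $x\geq\frac56$ wherever $|y-7i|\leq\frac14$. Finally, let $t=(0,7n+7)$ be the center of a pit that measures $2\eps\delta$ from west to east and $\frac12$ from south to north. This terrain has $O(n)$ vertices and can be constructed in polynomial time.

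\paragraph{Correctness of the reduction}
Write the shift of the $i$th dart as $\eps b_i$. A realization is then an arbitrary choice of $b_1,\dots,b_n\in[-2A,2A]$. Define $X_0=0$, $G_i=X_{i-1}+b_i$ and $X_i=G_i+b_i$. Since $X_i=2G_i-X_{i-1}$, we have
\begin{equation}\label{eq:sum}
X_k=2\sum_{i=1}^k(-1)^{k-i}G_i.
\end{equation}
Lemma~\ref{lem:drift} applies with $N=2n$ and $\gamma=8\eps A$, and its error bound is $1536n^2A^2\eps^2<\eps\delta$. So, unless the water was trapped earlier, $x/\eps$ differs by less than $\delta$ from $G_i$ at the $i$th gate, and by less than $\delta$ from $X_n$ after the last dart.

\begin{lemma}
If water from $s$ reaches $t$ in some realization, then the \textsc{Partition} instance has a solution.
\end{lemma}
\begin{proof}
The water passes every gate, so there are $g_i\in\{-a_i,a_i\}$ with $|G_i-g_i|<2\delta$. It touches the last pit, so $|X_n|<2\delta$. By \eqref{eq:sum}, the integer $\sum_i(-1)^{n-i}g_i$ has absolute value less than $\delta+2n\delta\leq1$. Hence it is zero.
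\end{proof}

\begin{lemma}
If the \textsc{Partition} instance has a solution, then water from $s$ reaches $t$ in some realization.
\end{lemma}
\begin{proof}
Choose $g_i\in\{-a_i,a_i\}$ with $\sum_i(-1)^{n-i}g_i=0$, and set $b_i=g_i-X_{i-1}$ for $i=1,\dots,n$ in turn. Then $G_i=g_i$, and \eqref{eq:sum} gives $|b_i|\leq2A$ and $X_n=0$. The water thus passes every gate and touches the last pit. By Lemma~\ref{lem:pit} it reaches $t$.
\end{proof}

Together, these two lemmas prove the theorem of Driemel et al.

\begin{theorem}\label{thm:main}
In the surface model it is NP-hard to decide, given an imprecise triangulated terrain and two points $s$ and $t$ on it, whether water flows from $s$ to $t$ in some realization. This holds even if $s$ and $t$ are vertices.
\end{theorem}

\section{Potential watersheds in the network model}
\label{sec:network}

Consider now a graph with $n$ edges and no isolated vertices. The \emphi{potential watershed} of a vertex set $Q$ consists of the vertices that drain to $Q$ in some realization. Its \emphi{canonical realization} gives each such vertex the lowest elevation at which it can drain to $Q$, and every other vertex its highest elevation. The Dijkstra-type algorithm below is that of Driemel et al. Only the proof differs: it does without their overlays of realizations.

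\paragraph{The algorithm}
For a vertex $p$, let $S_p(h)$ be the maximum of $0$ and of $(h-\high(r))/|pr|$ over all neighbors $r$ of $p$. For a neighbor $q$, let $f_{pq}(z)$ be the least $h\in[\low(p),\high(p)]$ with
\[
(h-z)/|pq|\geq S_p(h),
\]
or $\infty$ if there is none. Give each $q\in Q$ the key $\low(q)$ and all other vertices the key $\infty$. Repeatedly extract a vertex $q$ of least finite key $z_q$, and lower the key of each unextracted neighbor $p$ to $f_{pq}(z_q)$ if that is smaller. Since $f_{pq}(z)\geq z$, the extracted keys are non-decreasing. Let $W$ be the set of extracted vertices. Let $R^*$ put each $p\in W$ at $z_p$, and every other vertex at its highest elevation.

\begin{theorem}
The set $W$ is the potential watershed of $Q$, its canonical realization is $R^*$, and all of $W$ drains to $Q$ in $R^*$. Both can be computed in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}
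\begin{proof}
First, if $p$ drains to $Q$ in a realization $R$, then $p\in W$ and $z_p\leq h$, where $h=\elev_R(p)$. This is clear for $p\in Q$. Otherwise we use induction on the length of the flow path. Its next vertex $q$ has $z_q\leq\elev_R(q)\leq h$, so $(h-z_q)/|pq|\geq\sigma_R(p,q)\geq S_p(h)$. Thus $p$ is either extracted before $q$ or receives a key of at most $h$, and in both cases $z_p\leq h$.

Second, every $p\in W$ drains to $Q$ in $R^*$, by induction on the order of extraction. If $p\notin Q$, then $z_p=f_{pq}(z_q)$ for an earlier vertex $q$, so $\sigma_{R^*}(p,q)\geq S_p(z_p)\geq0$. Either water flows from $p$ to $q$, or it flows to a neighbor $r$ with $\sigma_{R^*}(p,r)>S_p(z_p)$. Such an $r$ lies below $\high(r)$, so it is in $W$. It also lies below $z_p$, so it was extracted before $p$.

Finally, $S_p$ is the upper envelope of $\deg(p)+1$ lines, and all these envelopes can be built in $O(n\log n)$ time and $O(n)$ space. The function $(h-z)/|pq|-S_p(h)$ is concave in $h$. One binary search finds its maximum on $[\low(p),\high(p)]$, and a second finds the first point at which it is non-negative. So each of the $O(n)$ evaluations and priority queue operations takes $O(\log n)$ time.
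\end{proof}

\section{Conclusions}

We have seen that flow in the surface model is hard even when the water runs almost straight down an inclined plane, and no triangle has more than one imprecise vertex. It is enough that a vertex can act on the water twice, with a test in between. Our arguments give lower bounds only, and they do not settle whether the problem belongs to NP.

{\small
\begin{thebibliography}{9}
\bibitem{cr} J.~Canny and J.~Reif. New lower bound techniques for robot motion planning problems. In \emph{Proc.\ 28th FOCS}, pages 49--60, 1987.
\bibitem{dhls} A.~Driemel, H.~Haverkort, M.~L\"offler, and R.~I. Silveira. Flow computations on imprecise terrains. \emph{Journal of Computational Geometry}, 4(1):38--78, 2013. Theorem numbers refer to arXiv:1111.1651.
\bibitem{ge} C.~Gray and W.~Evans. Optimistic shortest paths on uncertain terrains. In \emph{Proc.\ 16th CCCG}, 2004.
\bibitem{gkls} C.~Gray, F.~Kammer, M.~L\"offler, and R.~I. Silveira. Removing local extrema from imprecise terrains. \emph{Computational Geometry}, 2012. arXiv:1002.2580.
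\bibitem{karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.
\bibitem{klps} I.~Kostitsyna, M.~L\"offler, V.~Polishchuk, and F.~Staals. On the complexity of minimum-link path problems. In \emph{Proc.\ 32nd SoCG}, 2016. Full version: arXiv:1603.06972.
\bibitem{ls} A.~Lubiw and G.~Stroud. Computing realistic terrains from imprecise elevations. \emph{Computing in Geometry and Topology}, 2023.
\bibitem{mz} B.~McCoy and B.~Zhu. Optimistic imprecise shortest watchtower in 1.5D and 2.5D. arXiv:2601.13165, 2026.
\end{thebibliography}
}

\appendix

\section{Hardness with small coordinates}
\label{sec:strong}

To avoid large numbers, we nest darts on both sides of the $y$-axis. As in~\cite{dhls}, we reduce from 3-SAT and let the water meet every variable once per clause.

\begin{theorem}
Theorem~\ref{thm:main} remains true if all coordinates and elevation bounds are integers bounded by a polynomial in the number of vertices.
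\end{theorem}
\begin{proof}
\emph{Placing the darts.} Call the darts of Section~\ref{sec:surface} eastern, and their mirror images in the $y$-axis western. By symmetry, Lemma~\ref{lem:drift} also covers western darts, with the sign of the shift reversed. Number the legs $1,\dots,N$. A dart with legs $k<l$ gets $c=5(k+l)$ and $L=5(l-k)$, so its tips are at $y=10k$ and $y=10l$. A gate that follows leg $k$ is placed at $y=10k+5$.

We claim that all darts and gates are disjoint if, on each side, any two of the intervals $[k,l]$ are nested or disjoint. The points of an eastern dart satisfy $x\geq-1$, $|y-c|\leq L$ and
\[
L-1\leq x+1+|y-c|\leq L+1.
\]
In the strip $|x|\leq1$, their $y$-coordinates are therefore within $3$ of that of a tip. This separates the dart from all gates and all western darts. Eastern darts with disjoint intervals have disjoint $y$-ranges. If an eastern dart with parameters $c',L'$ is nested in the given one, its points satisfy $x+1+|y-c|\leq L'+1+|c-c'|\leq L-9$. Western darts are symmetric, so the claim follows.

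\emph{Encoding a formula.} Take a 3-CNF formula with $n$ variables. Add a copy of one clause at the beginning and at the end, and number the resulting clauses $1,\dots,m$. Number the literals of each clause $0,1,2$, and write truth values as $\pm1$. Put $d_j=1$ for odd $j$ and $d_j=3$ for even $j$, and let $B_j=\{0,d_j,2d_j\}$. Let $M_{ji}$ consist of the numbers
\[
hd_j+10(-1)^j\xi,\qquad h\in\{0,1,2\},\quad\xi=\pm1,
\]
for which giving variable $i$ the value $\xi$ does not make literal $h$ of clause $j$ false.

The legs are grouped into rounds $0,\dots,m+1$. For $0\leq j\leq m$ and each variable $i$, a dart $D_{ji}$ has one leg in round $j$ and one in round $j+1$. It is eastern for even $j$ and western for odd $j$. Even rounds treat the variables in increasing order, and odd rounds in decreasing order. Rounds $0$ and $m+1$ have no gates. Every other round $j$ begins with both legs of an extra eastern dart and then a gate for $B_j$. It continues, for each variable $i$, with
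\[
\text{a leg of }D_{j-1,i},\quad\text{a gate for }M_{ji},\quad\text{a leg of }D_{ji},\quad\text{a gate for }B_j.
\]
The intervals on each side are nested or disjoint, and $N=O(nm)$. Let $t=(0,10N+5)$ be the center of a square pit of side $\frac12$, which catches the water if it passes all gates.

Take $\delta=1/10$ and $\eps=10^{-6}n^{-2}N^{-6}$, and let the shift $\eps b$ of each dart range over $|b|\leq10n$. Lemma~\ref{lem:drift} applies with $\gamma=125nN^2\eps$, and its error bound is less than $\eps\delta$. Scaling all three axes by $20/\eps$ preserves the flow and turns all input numbers into polynomially bounded integers.

\emph{Correctness.} Given a satisfying assignment $\xi_1,\dots,\xi_n$, give $D_{ji}$ the value $b=10(-1)^{j+1}\xi_i$. Use the extra dart of round $j$ to bring the sum of the shifts so far to $\eps hd_j$, where literal $h$ of clause $j$ is true. Then the water passes every gate.

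Conversely, suppose the water passes every gate, and record the integer of each slit it uses. For a leg between two gates, $b$ is within $4\delta$ of the difference of the two recorded integers. As $8\delta<1$, both legs of $D_{ji}$ give the same difference when $1\leq j<m$. Write the three integers recorded for variable $i$ in round $j$ as $r_{ji}$, $r'_{ji}+10(-1)^j\xi_{ji}$ and $r''_{ji}$, with $r_{ji},r'_{ji},r''_{ji}\in B_j$. Then
\[
(r''_{ji}-r'_{ji})-(r'_{j+1,i}-r_{j+1,i})=10(-1)^j(\xi_{ji}-\xi_{j+1,i}).
\]
One bracket on the left lies in $\{0,\pm1,\pm2\}$ and the other in $\{0,\pm3,\pm6\}$, while the right side is $0$ or $\pm20$. So all three vanish. Hence $\xi_{ji}$ does not depend on $j$, and it defines a truth assignment. Moreover, in each round $2\leq j\leq m-1$, all of the numbers $r_{ji},r'_{ji},r''_{ji}$ equal a single value $hd_j$, because consecutive variables share a gate. By the definition of $M_{ji}$, no variable makes literal $h$ of clause $j$ false. Thus the assignment satisfies clauses $2,\dots,m-1$, which form the original formula.
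\end{proof}

\end{document}
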